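# Energy bounds force the Lindblad form: a GKSL theorem for unbounded generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) theorem fails for quantum dynamical semigroups that are only strongly continuous. We determine when its conclusion holds. A trace-preserving semigroup has a generator of standard GKSL form if and only if, for some Hamiltonian with compact resolvent, the mean energy grows at a bounded exponential rate. This solves a problem of van Luijk and proves the converse. We also prove a dichotomy for arbitrary semigroups: either no nonzero finite-rank operator has a Lipschitz orbit, or there is a canonical dense domain on which the derivative has a unique normalized GKSL decomposition. Finally, every semigroup whose dual preserves the compact operators is standard, while a generic semigroup has no nonzero finite-rank operator in the domain of its generator.

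## 1. Introduction

### Setting

Let $H$ be a separable infinite-dimensional complex Hilbert space, with inner product linear in the second variable, and let $\mathcal T$ be its trace class. Write $P_\psi=|\psi\rangle\langle\psi|$. For a subspace $D$, put $\mathcal F(D)=\operatorname{span}\{|\phi\rangle\langle\psi|:\phi,\psi\in D\}$. The weak* topology on $\mathcal T$ is the one given by the compact operators.

A *quantum dynamical semigroup* (QDS) is a strongly continuous semigroup $T=(T_t)_{t\ge0}$ of completely positive (CP), trace-nonincreasing maps on $\mathcal T$. Its generator is $L$, and $R_\lambda=(\lambda-L)^{-1}$.

A *GKSL pair* consists of the generator $K$ of a strongly continuous contraction semigroup on $H$ and linear maps $V_j:D(K)\to H$ such that
$$\sum_j\|V_j\psi\|^2\le-2\operatorname{Re}\langle\psi,K\psi\rangle\qquad(\psi\in D(K)).\tag{1}$$
It defines a *GKSL expression* $\mathcal L$ on $\mathcal F(D(K))$ by
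$$\mathcal L(|\phi\rangle\langle\psi|)=|K\phi\rangle\langle\psi|+|\phi\rangle\langle K\psi|+\Phi(|\phi\rangle\langle\psi|),\qquad \Phi(|\phi\rangle\langle\psi|)=\sum_j|V_j\phi\rangle\langle V_j\psi|.$$
Davies [7] associated a *minimal* QDS with each pair (see Section 2). Following [15], a QDS is *standard* if it arises in this way.

### Previous results

Every norm-continuous QDS is standard [10, 12]. For bounded generators, vom Ende [18] showed that a trace-class reference operator $B$ with $\operatorname{Re}\operatorname{tr}B\ne0$ singles out a unique decomposition $(K,\Phi)$. He asked what happens for unbounded generators.

There, Holevo constructed non-standard semigroups [11], and Siemon, Holevo and Werner [15] gave further examples and stated the general structure problem as open. GKSL-type representations were known under additional hypotheses, such as a pure invariant state (Davies [8]), or as quadratic forms on subspaces not shown to be dense in general (Androulakis and Ziemke [1]).

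Starting from a given GKSL expression, Chebotarev and Fagnola [6] proved that Lyapunov-type conditions suffice for trace preservation. Van Luijk [17] developed the theory of *energy-limited* dynamics, relative to a reference Hamiltonian with discrete spectrum, and posed the problem:

> Are energy-limited quantum dynamical semigroups necessarily generated by standard generators?

### New results

Call $T$ *energy-limited* if there are a self-adjoint $G\ge1$ with compact resolvent and an $\omega>0$ such that
$$\operatorname{tr}(G\,T_t\rho)\le e^{\omega t}\operatorname{tr}(G\rho)\qquad(\rho\ge0,\ t\ge0).\tag{2}$$
Expectations are taken in the form sense and may be infinite. The condition in [17], for a Hamiltonian $G_0\geq 0$ and constants $\omega,E_0$, implies (2) with $G=G_0+E_0+1$. For trace-preserving semigroups the two notions agree.

**Theorem 1.** *For a QDS $T$ the following are equivalent.*

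- *(a) $T$ is energy-limited.*
- *(b) The finite-rank operators in $D(L)$ form a core for $L$.*
- *(c) $L$ is the closure of a GKSL expression.*

*These conditions imply that $T$ is standard. If $T$ is trace-preserving, they are equivalent to $T$ being standard.*

Thus van Luijk's question has a positive answer, and energy-limitedness characterizes the standard form among trace-preserving semigroups. Condition (a) assumes nothing about $L$ or its domain.

A *unit* of $T$ is a strongly continuous contraction semigroup $C_t$ on $H$ such that every $T_t-C_t(\cdot)C_t^*$ is CP. Up to normalization this is Arveson's notion [2]. Set
$$D_T=\{\psi\in H:\ \|T_tP_\psi-P_\psi\|_1=O(t)\text{ as }t\downarrow0\}.$$

**Theorem 2.** *For a QDS $T$ the following are equivalent.*

- *(i) Some nonzero finite-rank $X$ satisfies $\|T_tX-X\|_1=O(t)$.*
- *(ii) $T$ has a unit.*
- *(iii) $D_T$ is a dense linear subspace.*

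*In this case we call $T$* regular*, and the following hold.*

1. *The generator of every unit has domain $D_T$. A finite-rank $X$ satisfies $\|T_tX-X\|_1=O(t)$ if and only if $X\in\mathcal F(D_T)$.*
2. *The generator $K$ of any unit belongs to a GKSL pair such that $t^{-1}(T_tX-X)\to\mathcal LX$ weak\* for all $X\in\mathcal F(D_T)$.*
3. *Let $\beta(A)=\sum_k\langle x_k,A\phi_k\rangle$, where $x_k\in H$, $\phi_k\in D_T$, $\sum_k\|x_k\|\|\phi_k\|_K<\infty$ and $\operatorname{Re}\beta(1)\ne0$. Then $\mathcal L$ is given by a GKSL pair with domain $D_T$ satisfying*
$$\beta(V_j)=0\ \text{ for all }j,\qquad \operatorname{Im}\beta(K)=0.$$
*These conditions determine $K$ and $\Phi$ uniquely.*

Here $\|\psi\|_K^2=\|\psi\|^2+\|K\psi\|^2$. All such norms on $D_T$ are equivalent, by the closed graph theorem. Part 3 is the unbounded version of vom Ende's theorem, with $\beta=\operatorname{tr}(B^*\,\cdot)$.

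**Theorem 3.** *If every $T_t^*$ maps compact operators to compact operators, then $T$ is standard.*

Call a QDS *singular* if it is not regular. Semigroups without units were first constructed by Powers [13]. They turn out to be typical.

**Theorem 4.** *Give the set of trace-preserving QDSs the completely metrizable topology of strong convergence, locally uniform in time. Then the singular semigroups form a dense $G_\delta$. In particular, the standard ones are meagre.*

Theorems 1 and 3 have antecedents for countable Markov chains, due to Spieksma [16] and to Reuter and Riley [14]. In the quantum case there is no distinguished basis, and $K$ must first be constructed. We do this with a fixed-point argument on projective space and a compactness lemma for units. We do not classify the non-standard semigroups.

## 2. Preliminaries

We use two standard facts about contraction semigroups:
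$$\|R_\lambda(T_t-\mathrm{id})\|\le2t,\qquad \exp\big(t(T_h-\mathrm{id})/h\big)\to T_t\ \text{ strongly as }h\downarrow0.\tag{3}$$
The first follows from $\|LR_\lambda\|\le2$. The second is Hille's exponential formula. Also, for a contraction semigroup $C_t=e^{tK}$ on a Hilbert space, $\psi\in D(K)$ if and only if $\|C_t\psi-\psi\|=O(t)$.

Fix a GKSL pair. Let $S_t=C_t(\cdot)C_t^*$, with generator $L_0$ and resolvent $R^0_\lambda$. The following facts are in [7] and [15, §II].

- $\mathcal F(D(K))$ is a core for $L_0$, and $\Phi$ extends to $D(L_0)$ continuously in the graph norm.
- The map $Q_\lambda=\Phi R_\lambda^0$ is CP, and
$$\operatorname{tr}Q_\lambda\rho+\lambda\operatorname{tr}R^0_\lambda\rho\le\operatorname{tr}\rho\qquad(\rho\ge0).\tag{4}$$
- The series $R_\lambda^{\min}=\sum_{n\ge0}R_\lambda^0Q_\lambda^n$ converges strongly. Its sum is the resolvent of a QDS, the minimal one, whose generator $L_{\min}$ extends $\mathcal L$.

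Since $R^{\min}_\lambda-R^0_\lambda$ is CP for every $\lambda$, the formula $T_t=\lim_n(\frac ntR_{n/t})^n$ shows that $C$ is a unit of the minimal semigroup.

The next lemma is well known. We include the short proof.

**Lemma 5.** *Let $T$ be a QDS with $L\supset\mathcal L$, and let $\lambda>0$. Then*
$$R_\lambda(1-Q_\lambda^n)=\sum_{k<n}R_\lambda^0Q_\lambda^k.\tag{5}$$
*Moreover, $L=\overline{\mathcal L}$ if and only if $Q_\lambda^n\to0$ strongly. These conditions imply $L=L_{\min}$, and they hold whenever $L=L_{\min}$ and $T$ is trace-preserving.*

*Proof.* We have $\lambda-\mathcal L=(1-Q_\lambda)(\lambda-L_0)$ on $\mathcal F(D(K))$, and $(\lambda-L_0)\mathcal F(D(K))$ is dense. This gives (5) for $n=1$, hence for all $n$. It also shows that $L=\overline{\mathcal L}$ exactly when $1-Q_\lambda$ has dense range, that is, when $Q_\lambda^*$ has no nonzero fixed point.

The operators $Q_\lambda^{*n}1$ decrease to a fixed point $Z$, and every self-adjoint fixed point $Y$ satisfies $\pm Y\le\|Y\|Z$. So the condition is $Z=0$, which means $Q_\lambda^n\to0$ strongly. Then (5) gives $R_\lambda=R_\lambda^{\min}$.

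If the minimal semigroup preserves the trace, then (4) gives, for $\rho\geq0$,
$$\operatorname{tr}\rho=\lambda\operatorname{tr}R^{\min}_\lambda\rho\le\operatorname{tr}\rho-\lim_n\operatorname{tr}Q_\lambda^n\rho.$$
Hence $Q_\lambda^n\rho\to0$. ∎

## 3. Constructing units

Let $e$ be a unit vector and $M\ge0$. Say that $T$ has *property $U(e,M)$* if it has a unit $C$ and there is a vector $\psi$ with
$$\|\psi\|\le1,\qquad|\langle e,\psi\rangle|\ge\tfrac12,\qquad\|C_t^*\psi-\psi\|^2\le Mt\quad(t\ge0).$$

**Lemma 6 (compactness).** *Let $T^{(n)}$ and $T$ be QDSs with $T^{(n)}_t\to T_t$ strongly for each $t$. Suppose each $T^{(n)}$ has property $U(e,M)$, witnessed by $C^{(n)}$ and $\psi_n$. Then $T$ has property $U(e,M)$, witnessed by a unit that is a strong limit of the $C^{(n)}$ along an ultrafilter.*

*Proof.* Fix a free ultrafilter on $\mathbb N$, and let $\psi$ be the weak limit of $\psi_n$ along it. Then $\|\psi\|\le 1$ and $|\langle e,\psi\rangle|\ge\frac12$.

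For each $\phi$ and each projection $P$,
$$\|(1-P)C^{(n)}_t\phi\|^2\le\operatorname{tr}\big((1-P)T_t^{(n)}P_\phi\big).\tag{6}$$
The sequence $T_t^{(n)}P_\phi$ converges in trace norm, so a finite-rank $P$ makes the right side small uniformly in $n$. Thus $\{C_t^{(n)}\phi\}_n$ is relatively norm compact, and it has a norm limit $C_t\phi$ along the ultrafilter.

Strong limits of contractions preserve products, so $C$ is a semigroup of contractions. Passing to the limit also shows that $T_t-C_t(\cdot)C_t^*$ is CP and that
$$|\langle\psi,C_t\phi-\phi\rangle|\le\sqrt{Mt}\,\|\phi\|.\tag{7}$$

It remains to prove strong continuity. Let $\phi$ be a unit vector with $\langle\psi,\phi\rangle\ne0$, and write $C_t\phi=c_t\phi+y_t$ with $y_t\perp\phi$. By (6),
$$\|y_t\|^2\le\operatorname{tr}((1-P_\phi)T_tP_\phi)\to0\qquad(t\downarrow0).$$
Then (7) gives $c_t\to1$. Such vectors $\phi$ span $H$. ∎

The next lemma uses the decomposition of [18] with a pure reference state.

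**Lemma 7.** *Let $\Lambda$ be CP and trace-nonincreasing, $h>0$, and $\mathcal M=(\Lambda-\mathrm{id})/h$. Let $\psi$ be a unit vector with $\|\mathcal M(P_\psi)\psi\|\le M$. Then $e^{t\mathcal M}$ has a unit $C$ with*
$$\|C_t\psi-\psi\|\le Mt,\qquad\|C_t^*\psi-\psi\|^2\le2Mt.$$

*Proof.* Write $\Lambda=\sum_jE_j(\cdot)E_j^*$. Put $z_j=\langle\psi,E_j\psi\rangle$ and $s=\sum_j|z_j|^2\le1$, and define bounded operators
$$V_j=h^{-1/2}(E_j-z_j),\qquad K=h^{-1}\Big(\sum_j\bar z_jE_j-\frac{1+s}2\Big).$$
Expanding gives $\mathcal M=K(\cdot)+(\cdot)K^*+\sum_jV_j(\cdot)V_j^*$. By the Dyson series, $C_t=e^{tK}$ is a unit.

With $X=\mathcal M(P_\psi)$ we have $K\psi=(1-\frac12P_\psi)X\psi$. Thus $\|K\psi\|\le M$, which gives the first bound. The second follows from $\|C_t^*\psi-\psi\|^2\le2-2\operatorname{Re}\langle\psi,C_t\psi\rangle$. ∎

## 4. Proof of Theorem 2

For each $t$, fix a Stinespring representation $T_t\rho=\operatorname{tr}_{\mathcal E}W\rho W^*$ with a contraction $W=W_t:H\to H\otimes\mathcal E$.

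### Step 1. Every nonzero $\psi\in D_T$ lies in the domain of a unit's generator

Normalize $\psi$ and apply Lemma 7 with $\Lambda=T_h$, $h=1/n$. The constant $M$ can be chosen independently of $n$. By (3) and Lemma 6, $T$ has a unit with $\|C_t\psi-\psi\|\le Mt$. This proves the claim.

### Step 2. A unit gives a GKSL derivative

Let $C_t=e^{tK}$ be a unit. Put $S_t=C_t(\cdot)C_t^*$ and $\Psi_t=T_t-S_t$. For $\psi\in D(K)$,
$$\|\Psi_tP_\psi\|_1\le\|\psi\|^2-\|C_t\psi\|^2\le t\|\psi\|_K^2.\tag{8}$$
Hence $D(K)\subset D_T$.

We adapt Kolmogorov's argument for the existence of transition rates. Define
$$q_t(x,\psi)=t^{-1}\langle x,\Psi_t(P_\psi)x\rangle.$$
The function $q_t^{1/2}$ is a seminorm in each variable and is at most $\|x\|\|\psi\|_K$. So the $q_t$ are equicontinuous on $H\times D(K)$, where $D(K)$ carries the graph norm.

Let $n=\lfloor t/h\rfloor$. The telescoping identity
$$T_t-T_{t-nh}S_{nh}=\sum_{k<n}T_{t-(k+1)h}\Psi_hS_{kh}$$
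and the positivity of $T_s-S_s$ give
$$t\,q_t(x,\psi)\ge h\sum_{k<n}q_h\big(C^*_{t-(k+1)h}x,\ C_{kh}\psi\big)\ge nh\big(q_h(x,\psi)-\eta(t)\big).$$
Here $\eta(t)$ is independent of $h$ and tends to $0$ with $t$, by equicontinuity. Letting $h\to0$ and then $t\to0$ gives $\liminf_t q_t\ge\limsup_h q_h$. So $q_t(x,\psi)$ converges.

By polarization and (8), $t^{-1}\Psi_tX$ has a weak* limit $\Phi(X)$ for every $X\in\mathcal F(D(K))$. By (8) and Fatou's lemma,
$$\operatorname{tr}\Phi(P_\psi)\le-2\operatorname{Re}\langle\psi,K\psi\rangle.$$

Since each $\Psi_t$ is CP, the numbers $\langle x,\Phi(|\phi\rangle\langle\psi|)y\rangle$ define a positive sesquilinear form on the algebraic tensor product $\overline H\odot D(K)$. In its separated completion there are therefore vectors $v(x,\phi)$, antilinear in $x$ and linear in $\phi$, such that
$$\langle x,\Phi(|\phi\rangle\langle\psi|)y\rangle=\langle v(y,\psi),v(x,\phi)\rangle,\qquad\|v(x,\phi)\|\le\|x\|\|\phi\|_K.$$
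Choose an orthonormal basis $(f_j)$ of this completion and define $V_j$ by $\langle x,V_j\phi\rangle=\langle f_j,v(x,\phi)\rangle$. Parseval's identity gives the required form of $\Phi$, and the trace bound gives (1). Thus $t^{-1}(T_tX-X)\to\mathcal LX$ weak* on $\mathcal F(D(K))$.

### Step 3. All units have the same domain

Let $C_t=e^{tK}$ and $C'_t=e^{tK'}$ be units. By the Radon–Nikodym theorem for CP maps [3, Theorem 1.4.2], there are $u,u'$ in the unit ball of $\mathcal E$, depending on $t$, with
$$C_t=(1\otimes\langle u|)W,\qquad C'_t=(1\otimes\langle u'|)W.$$
After enlarging $\mathcal E$ we may assume that both are unit vectors.

For $\chi\in D(K)$, write $W\chi=C_t\chi\otimes u+r_\chi$ with $r_\chi\in H\otimes u^\perp$. Then
$$\|r_\chi\|^2+\langle\chi,(1-W^*W)\chi\rangle=\|\chi\|^2-\|C_t\chi\|^2=O(t).$$
Define $r'_\chi$ for $\chi\in D(K')$ in the same way.

Choose $\psi\in D(K)$ and $\phi\in D(K')$ with $\langle\phi,\psi\rangle=1$. The Cauchy–Schwarz inequality for $1-W^*W$ gives $\langle W\phi,W\psi\rangle=1+O(t)$. On the other hand,
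$$\begin{aligned}\langle W\phi,W\psi\rangle={}&\langle C'_t\phi,C_t\psi\rangle\langle u',u\rangle+\langle C'_t\phi\otimes(u'-u),r_\psi\rangle\\&+\langle r'_\phi,C_t\psi\otimes(u-u')\rangle+\langle r'_\phi,r_\psi\rangle.\end{aligned}$$
Put $\delta=|1-\langle u',u\rangle|$, so that $\|u-u'\|^2\le2\delta$. Comparing the two expressions gives $\delta=O(t+\sqrt{t\delta})$, hence $\delta=O(t)$. Therefore, for every $\chi\in D(K)$,
$$C'_t\chi=\langle u',u\rangle C_t\chi+(1\otimes\langle u'-u|)r_\chi=\chi+O(t).$$
So $D(K)\subset D(K')$, and equality follows by symmetry. With Steps 1 and 2, this gives $D(K)=D_T$.

### Step 4. Finite-rank operators

Let $X$ have finite rank and satisfy $\|T_tX-X\|_1=O(t)$. Its real and imaginary parts do too, so assume $X=X^*\neq0$. Let $F$ be its range and $P$ the projection onto $F$. We show that $F\subset D_T$.

Since $-P\le\operatorname{sgn}X\le P$,
$$\operatorname{tr}|X|-O(t)\le\operatorname{tr}\big(\operatorname{sgn}(X)\,T_tX\big)\le\operatorname{tr}(P\,T_t|X|).$$
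Thus $\operatorname{tr}(P^\perp T_t|X|)=O(t)$. As $|X|$ is invertible on $F$,
$$\|(P^\perp\otimes1)WP\|=O(\sqrt t).\tag{9}$$

Let $\varepsilon=\varepsilon(t)$ be the norm of $T_t-\mathrm{id}:\mathcal F(F)\to\mathcal T$. We must show $\varepsilon=O(t)$. Suppose not, and work along a sequence $t\to0$ with $t=o(\varepsilon)$.

Fix a unit vector $e\in F$. Put $u=(\langle e|\otimes1)We$ and $A=(1\otimes\langle u|)W$, so that $A\psi=T_t(|\psi\rangle\langle e|)e$. For unit vectors $\psi\in F$ we have $\|A\psi-\psi\|\le\varepsilon$, and hence
$$\|W\psi-\psi\otimes u\|^2\le2-2\operatorname{Re}\langle\psi,A\psi\rangle\le2\varepsilon.$$
Insert this and (9) into the identity
$$P^\perp T_t(|\phi\rangle\langle\psi|)=\operatorname{tr}_{\mathcal E}|(P^\perp\otimes1)W\phi\rangle\langle W\psi|.$$
The result is
$$P^\perp T_t(Y)=P^\perp AY+O(\sqrt{t\varepsilon})\qquad(Y\in\mathcal F(F)).$$
Taking $Y=X$ gives $P^\perp AP=o(\varepsilon)$. So $P^\perp T_t(Y)=o(\varepsilon)$ for all $Y\in\mathcal F(F)$. Taking adjoints, $T_t(Y)P^\perp=o(\varepsilon)$ as well.

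Since $\mathcal F(F)$ is finite-dimensional, a subsequence of $(T_t-\mathrm{id})/\varepsilon$ converges on it to a map $Z$ of norm one. By (3), $R_1Z=0$. This contradicts the injectivity of $R_1$.

Steps 4 and 1 give (i)⇒(ii), Step 3 gives (ii)⇒(iii), and (iii)⇒(i) is trivial. Parts 1 and 2 also follow.

### Step 5. Normalization and uniqueness

Start with the pair from Step 2. By (1) and Minkowski's inequality, $z_j=\beta(V_j)/\beta(1)$ is square summable. Apply the usual gauge change (compare [15]):
$$V'_j=V_j-z_j,\qquad K'=K+\sum_j\bar z_jV_j-\tfrac12\|z\|_2^2+i\vartheta,\qquad\vartheta\in\mathbb R.$$
This leaves $\mathcal L$ unchanged. It therefore preserves (1), which says $\operatorname{tr}\mathcal L(P_\psi)\le0$. In particular $K'$ is dissipative.

The estimate $\|\sum_j\bar z_jV_j\psi\|^2\le2\|z\|_2^2\|\psi\|\|K\psi\|$ shows that $K'-K$ has $K$-bound zero. So $\mu-K'$ is onto for large $\mu$, and $K'$ generates a contraction semigroup by the Lumer–Phillips theorem. Clearly $\beta(V_j')=0$. Since $\operatorname{Re}\beta(1)\ne0$, we can choose $\vartheta$ so that $\operatorname{Im}\beta(K')=0$.

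For any normalized pair and any $\psi\in D_T$,
$$\sum_k\mathcal L(|\psi\rangle\langle\phi_k|)x_k=\overline{\beta(1)}\,K\psi+\overline{\beta(K)}\,\psi.$$
So two normalized choices of $K$ differ by a scalar $c$ with $\overline{\beta(1)}(c+\bar c)=0$. Thus $c$ is imaginary, and $\operatorname{Im}(c\beta(1))=0$ forces $c=0$. Then $\Phi$ is determined as well. ∎

**Remark.** Sections 3 and 4 use separability only to make index sets countable. Theorem 2 therefore holds on every Hilbert space. For bounded generators, Step 5 does not need contractivity, so it also settles the non-separable case left open in [18].

## 5. A Lyapunov criterion for regularity

The next lemma produces a slowly moving pure state from a Lyapunov inequality. Its constants depend neither on the dimension nor on $\|\mathcal M\|$. The vector $w$ in the proof is the no-jump drift in Diósi's orthogonal-jump unravelling [9].

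**Lemma 8.** *Let $F$ be a finite-dimensional Hilbert space and $\mathcal M=(\Lambda-\mathrm{id})/h$, where $h>0$ and $\Lambda$ is positive and trace-nonincreasing on $\mathcal F(F)$. Let $A=A^*$ satisfy $Ae=e$ for a unit vector $e$, and $A\le\frac12$ on $e^\perp$. Put $a(\psi)=\langle\psi,A\psi\rangle$. Suppose that, for some $c>0$,*
$$\operatorname{tr}\big(A\,\mathcal M(P_\psi)\big)\ge-c\qquad\text{whenever }\|\psi\|=1,\ a(\psi)\ge\tfrac78.$$
*Then there is a unit vector $\psi$ with $|\langle e,\psi\rangle|^2\ge\frac34$ and $\|\mathcal M(P_\psi)\psi\|\le7c$.*

*Proof.* Let $\psi$ be a unit vector with $a(\psi)\ge\frac78$. Since $A\le\frac12+\frac12P_e$, we have $|\langle e,\psi\rangle|^2\ge\frac34$. It follows that $a(y)\le\frac58$ for unit vectors $y\perp\psi$.

Decompose
$$\mathcal M(P_\psi)=-rP_\psi+|w\rangle\langle\psi|+|\psi\rangle\langle w|+\sigma,$$
where $w\perp\psi$ and $\sigma$ is supported on $\psi^\perp$. The hypotheses on $\Lambda$ give $\sigma\ge0$ and $\operatorname{tr}\sigma\le r$. Put $g=(A-a(\psi))\psi$. Pairing the decomposition with $A$ gives
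$$-c\le-\tfrac78r+\tfrac58r+2\operatorname{Re}\langle g,w\rangle,$$
that is,
$$0\le r/4\le c+2\operatorname{Re}\langle g,w\rangle.\tag{10}$$

The vector $v=w+50c\,g$ is orthogonal to $\psi$, depends continuously on $\psi$, and is equivariant under phases. It therefore defines a vector field on the subset $\Omega=\{a\ge\frac78\}$ of projective space. In the chart $\psi\propto e+x$, $x\perp e$, the set $\Omega$ is the solid ellipsoid
$$\langle x,(\tfrac78-A)x\rangle\le\tfrac18.$$
On its boundary,
$$\|g\|^2\ge|\langle e,g\rangle|^2=\tfrac1{64}|\langle e,\psi\rangle|^2\ge\tfrac3{256}.$$
By (10), the derivative of $a$ along $v$ at a boundary point is
$$2\operatorname{Re}\langle g,v\rangle\ge-c+100c\|g\|^2>0.$$
So $v$ points strictly inward. By Brouwer's theorem it vanishes somewhere in $\Omega$.

At such a point $w=-50c\,g$, and (10) becomes $r/4+100c\|g\|^2\le c$. Hence $r\le4c$ and $\|w\|\le5c$. Finally, $\|\mathcal M(P_\psi)\psi\|^2=r^2+\|w\|^2\le41c^2$. ∎

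**Proposition 9.** *Let $T$ be a QDS. Let $A$ be self-adjoint, with an orthonormal eigenbasis $Ae_k=\alpha_ke_k$ such that*
$$\alpha_1=1,\qquad\alpha_k\le\tfrac12\quad(k\ge2),\qquad\limsup_k\alpha_k\le0.$$
*Suppose there is $c>0$ such that*
$$\operatorname{tr}(A\,T_hP_\psi)\ge\langle\psi,A\psi\rangle-ch$$
*for all $0<h\le1$ and all unit vectors $\psi\in\operatorname{span}\{e_k\}$ with $\langle\psi,A\psi\rangle\ge\frac78$. Then $T$ is regular.*

*Proof.* Let $\Pi_N$ project onto $\operatorname{span}\{e_1,\dots,e_N\}$, and set
$$\mathcal M_{h,N}=h^{-1}\big(\Pi_NT_h(\cdot)\Pi_N-\mathrm{id}\big).$$
For fixed $h$ and $N\to\infty$, the semigroups $e^{t\mathcal M_{h,N}}$ converge strongly to $e^{t(T_h-\mathrm{id})/h}$, locally uniformly in $t$. By (3) and a diagonal argument, we can choose $N_n$ such that $\mathcal M_n=\mathcal M_{1/n,N_n}$ satisfies $e^{t\mathcal M_n}\to T_t$ strongly for every $t$. We can also require $\alpha_k\le1/n$ for $k>N_n$.

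With this choice, compression by $\Pi_{N_n}$ lowers the expectation of $A$ by at most $1/n$. So Lemma 8 applies to $\mathcal M_n$ on $\Pi_{N_n}H$, with constant $c+1$. By Lemma 7, each $e^{t\mathcal M_n}$ has property $U(e_1,14(c+1))$. By Lemma 6, $T$ has a unit. ∎

## 6. Proof of Theorem 1

### (a) implies regularity

Let $e_0$ be a normalized ground state of $G$, with eigenvalue $\gamma\ge1$. Put
$$Y_\nu=(\gamma+1)\,\nu R_\nu^*(P_{e_0}).$$
As $\nu\to\infty$, these operators converge weakly and boundedly to $(\gamma+1)P_{e_0}$. Since $G^{-1/2}$ is compact, we can fix $\nu$ with
$$\big\|G^{-1/2}\big(Y_\nu-(\gamma+1)P_{e_0}\big)G^{-1/2}\big\|\le\frac1{2\gamma}.$$

The operator $A_0=Y_\nu-G$ is bounded above and has compact resolvent. Its quadratic form is at least $\frac12$ at $e_0$ and is negative on $e_0^\perp$. By the min–max principle, $A_0$ has exactly one positive eigenvalue $\alpha$, counted with multiplicity.

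If $\psi\in D(G)$ is a unit vector with $\langle\psi,A_0\psi\rangle\ge0$, then $\langle\psi,G\psi\rangle\le\gamma+1$. By (2) and (3),
$$\operatorname{tr}(A_0T_hP_\psi)-\langle\psi,A_0\psi\rangle\ge-(\gamma+1)\big(2\nu h+e^{\omega h}-1\big).$$
So Proposition 9 applies to $A=A_0/\alpha$, and $T$ is regular.

### (a) implies (c)

Take a unit $C_t=e^{tK}$, and let $\Psi_t,\Phi,\mathcal L$ be as in Step 2 of Section 4. Let $H_G=D(G^{1/2})$ with $\|\psi\|_G=\|G^{1/2}\psi\|$. Because $G$ has compact resolvent, the sets
$$\Sigma_E=\{\sigma\ge0:\operatorname{tr}(G\sigma)\le E\}$$
are compact in trace norm.

By (2), $\|C_t\psi\|_G^2\le e^{\omega t}\|\psi\|_G^2$. As $t\to0$, the vectors $C_t\psi$ therefore converge to $\psi$ weakly in $H_G$, and the same bound gives norm convergence. So $C$ restricts to a strongly continuous semigroup on $H_G$. Let $D_G\subset D(K)$ be the domain of its generator. It is dense in $H$ and invariant under $C$, so it is a core for $K$.

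For $\psi\in D_G$,
$$\operatorname{tr}\big(G\,t^{-1}\Psi_tP_\psi\big)\le\frac{e^{\omega t}\|\psi\|_G^2-\|C_t\psi\|_G^2}{t}\ \longrightarrow\ \omega\|\psi\|_G^2-2\operatorname{Re}\langle\psi,K\psi\rangle_G.\tag{11}$$
Thus $t^{-1}\Psi_tP_\psi$ stays in some $\Sigma_E$ for small $t$, and its weak* convergence is convergence in trace norm. Hence $P_\psi\in D(L)$ and $LP_\psi=\mathcal LP_\psi$.

The map $\psi\mapsto\mathcal LP_\psi$ is continuous for $\|\cdot\|_K$, and $L$ is closed. So the same holds for all $\psi\in D(K)$, and polarization gives $\mathcal L\subset L$.

By lower semicontinuity, the limit in (11) bounds $\operatorname{tr}(G\Phi(P_\psi))$. Put $Q=Q_\omega$. For $\psi\in D_G$ we obtain
$$\operatorname{tr}(G\,QP_\psi)=\int_0^\infty e^{-\omega t}\operatorname{tr}\big(G\Phi(P_{C_t\psi})\big)\,dt\le-\int_0^\infty\frac d{dt}\big(e^{-\omega t}\|C_t\psi\|_G^2\big)\,dt\le\|\psi\|_G^2.$$
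Density and lower semicontinuity extend this to all $\psi\in H_G$. By spectral decomposition, $Q\Sigma_E\subset\Sigma_E$.

Let $\rho\in\Sigma_E$. The sequence $Q^n\rho$ is relatively compact. Also $R^0_\omega Q^n\rho\to0$, because the series for $R_\omega^{\min}\rho$ converges. Since $R_\omega^0$ is injective, every cluster point of $Q^n\rho$ is zero. The sets $\Sigma_E$ span a dense subspace, so $Q^n\to0$ strongly. Lemma 5 gives $L=\overline{\mathcal L}$.

### (b) is equivalent to (c)

Clearly (c) implies (b). Assume (b). Then $T$ is regular, and Theorem 2 gives a GKSL expression with
$$L|_{D(L)\cap\mathcal F(H)}\subset\mathcal L\subset L_{\min}.$$
Taking closures gives $L\subset\overline{\mathcal L}\subset L_{\min}$. Since $L$ and $L_{\min}$ both generate contraction semigroups, they are equal. This proves (c).

### (c) implies (a)

Fix any $\lambda>0$ and put $Q=Q_\lambda$. We shall construct compact operators $0\le A_m\uparrow1$ such that
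$$T_t^*(1-A_m)\le e^{\lambda t}(1-A_m).\tag{12}$$
The Hamiltonian will be a sum of operators $1-A_m$.

**First-jump maps.** Let $V\psi=(V_j\psi)_j\in\ell^2\otimes H$. Let $\kappa:D(K)\to\mathfrak h$ be the canonical map into the separable Hilbert space obtained by completing $D(K)$ in the norm
$$\|\kappa\psi\|^2=\lambda\|\psi\|^2-2\operatorname{Re}\langle\psi,K\psi\rangle-\|V\psi\|^2.$$
For $\psi\in D(K)$ and $s\ge0$, define
$$(J_1\psi)(s)=e^{-\lambda s/2}VC_s\psi,\qquad(J_0\psi)(s)=e^{-\lambda s/2}\kappa C_s\psi.$$
The squared norms of these two vectors add up to $-\frac d{ds}(e^{-\lambda s}\|C_s\psi\|^2)$. So the maps extend to contractions
$$J_1:H\to L^2(\mathbb R_+)\otimes\ell^2\otimes H,\qquad J_0:H\to L^2(\mathbb R_+)\otimes\mathfrak h.$$
If $\theta_t$ is the left shift on $L^2(\mathbb R_+)$, the definitions give
$$J_0^*J_0+J_1^*J_1=1,\qquad J_1^*(1\otimes1\otimes Y)J_1=Q^*Y,\qquad e^{-\lambda t/2}J_iC_t=(\theta_t\otimes1)J_i.\tag{13}$$

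**Compact cutoffs in time.** Let $\Xi\ge1$ be the operator on $L^2(\mathbb R_+)$ associated with the closed form
$$\xi(f)=\int_0^\infty\big(|f'(s)|^2+(1+s)|f(s)|^2\big)\,ds,$$
with no boundary condition on the form domain. It has compact resolvent. The operators $a_m=m(\Xi+m)^{-1}$ are positive and compact, have norm less than one, and increase strongly to $1$. Moreover,
$$\langle f,(1-a_m)f\rangle=\inf_g\big\{\|f-g\|^2+\xi(g)/m\big\}.$$
The shift $\theta_t$ increases neither $\|\cdot\|$ nor $\xi$. Hence
$$\theta_t^*(1-a_m)\theta_t\le1-a_m.\tag{14}$$

**Construction of $A_m$.** Choose finite-rank projections $p_m\uparrow1$ on $\ell^2$ and $p'_m\uparrow1$ on $\mathfrak h$. Define
$$\Gamma_m(A)=J_1^*(a_m\otimes p_m\otimes A)J_1+J_0^*(a_m\otimes p'_m)J_0.$$
This map is a strict contraction on the compact operators. It is order preserving, and it preserves $0\le A\le1$. So $A_m=\lim_n\Gamma_m^n(0)$ is a compact fixed point with $0\le A_m\le1$. The $A_m$ increase with $m$, because $\Gamma_m(A)$ does for each $A\ge0$.

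Their strong limit satisfies $A_\infty=Q^*A_\infty+J_0^*J_0$. By (13), $1-A_\infty$ is fixed by $Q^*$. By (c) and Lemma 5, $Q^n\to0$ strongly, so $A_\infty=1$.

**Proof of (12).** Put $Y=1-A_m$. By (13), $Y-Q^*Y=Z$, where
$$Z=J_1^*\big((1-a_m\otimes p_m)\otimes A_m\big)J_1+J_0^*(1-a_m\otimes p'_m)J_0.$$
For a projection $p$ we have $1-a_m\otimes p=(1-a_m)\otimes p+1\otimes(1-p)$. So (13) and (14) give
$$e^{-\lambda t}C_t^*ZC_t\le Z.$$

Let $0\le X\in D(L_0)$. By (5), $X\in D(L)$ and $(\lambda-L)X=(1-Q)(\lambda-L_0)X$. Therefore
$$\operatorname{tr}\big(Y(\lambda-L)X\big)=\operatorname{tr}\big(Z(\lambda-L_0)X\big)=-\frac d{dt}\Big|_{t=0}e^{-\lambda t}\operatorname{tr}(C_t^*ZC_tX)\ge0.\tag{15}$$

Now let $\rho\ge0$ and $\mu>0$. By (5), the operators $R_\mu(\rho-Q_\mu^n\rho)$ are positive and lie in $D(L_0)$. By Lemma 5, they converge to $R_\mu\rho$ in the graph norm of $L$. Hence $\operatorname{tr}(Y(\lambda-L)R_\mu\rho)\ge0$ by (15).

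Replacing $\rho$ by $T_t\rho$ shows that $e^{-\lambda t}\operatorname{tr}(YT_tR_\mu\rho)$ is nonincreasing in $t$. Multiplying by $\mu$ and letting $\mu\to\infty$ gives (12).

**The Hamiltonian.** Fix an orthonormal basis $(e_i)$ of $H$. Choose $m_k$ with $\langle e_i,(1-A_{m_k})e_i\rangle\le2^{-k}$ for all $i\le k$. The increasing form sum
$$G=1+\sum_{k\ge1}(1-A_{m_k})$$
is closed, and it is finite on each $e_i$. It therefore defines a self-adjoint operator $G\ge1$.

For every $n$ we have $G\ge n+1-\sum_{k\le n}A_{m_k}$, and the last sum is compact. By the min–max principle, $G$ has compact resolvent. Summing (12) gives (2) with $\omega=\lambda$.

The statements about standard semigroups follow from Lemma 5. ∎

**Corollary 10.** *For any GKSL pair, the finite-rank operators in $D(L_{\min})$ are exactly $\mathcal F(D(K))$. If equality holds in (1), the minimal semigroup is trace-preserving if and only if it is energy-limited.*

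*Proof.* The semigroup $e^{tK}$ is a unit of the minimal semigroup, so Theorem 2 gives the first claim. If the minimal semigroup is energy-limited, Theorem 1(b) then gives $L_{\min}=\overline{\mathcal L}$. Equality in (1) gives $\operatorname{tr}\circ\mathcal L=0$, so the trace is preserved. The converse is part of Theorem 1. ∎

For rank-one operators, the first claim was proved in [15] under additional assumptions, including closability of the $V_j$.

## 7. Proof of Theorem 3

The restriction of $T^*$ to the compact operators is weakly continuous, hence strongly continuous. Its generator therefore has a dense domain, and this domain is closed under adjoints.

Choose a self-adjoint $A_0$ in this domain within distance $\frac14$ of a rank-one projection. Its largest eigenvalue $\alpha\ge\frac34$ is simple, and all others are at most $\frac14$. Also $\|T_h^*A_0-A_0\|=O(h)$. So Proposition 9 applies to $A_0/\alpha$, and $T$ is regular.

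Let $\mathcal L$ be given by Theorem 2. Since $R_\lambda^*$ preserves the compact operators, $R_\lambda$ is weak* continuous. For $X\in\mathcal F(D_T)$ it follows that
$$R_\lambda\mathcal LX=\lim_{t\downarrow0}t^{-1}(T_t-\mathrm{id})R_\lambda X=\lambda R_\lambda X-X.$$
Thus $X=R_\lambda(\lambda-\mathcal L)X$, and so $\mathcal L\subset L$.

By (5), the difference $\Delta=R_\lambda-R_\lambda^{\min}$ is the strong limit of $R_\lambda Q_\lambda^n$. So $\Delta$ is positive and $\Delta Q_\lambda=\Delta$. Let $A\ge0$ be compact and put $Y=\Delta^*A$. Then $Q_\lambda^*Y=Y$. Also $0\le Y\le R_\lambda^*A$, so $Y$ is compact.

Choose a unit vector $\psi$ with $Y\psi=\|Y\|\psi$. By (4),
$$\|Y\|=\operatorname{tr}(Y\,Q_\lambda P_\psi)\le\|Y\|\big(1-\lambda\operatorname{tr}R^0_\lambda P_\psi\big).$$
The last trace is strictly positive, so $Y=0$. Hence $\Delta=0$, and $T$ is the minimal semigroup. ∎

## 8. Proof of Theorem 4, and sharpness

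**The regular semigroups form an $F_\sigma$.** Fix a unit vector $e$. If $e^{tK}$ is a unit of $T$, choose a unit vector $\psi\in D(K)$ with $|\langle e,\psi\rangle|\ge\frac12$. As in Lemma 7, $T$ has property $U(e,2\|K\psi\|)$. So the regular semigroups are the union, over $M\in\mathbb N$, of the sets defined by $U(e,M)$. Each of these sets is closed, by Lemma 6.

**Singular examples.** We use a quantum version of Blackwell's Markov chain with only instantaneous states [4]. For $k\ge1$, put
$$p_k=2^{-k},\qquad b_k=k2^k,\qquad\pi_k=\operatorname{diag}(1-p_k,p_k),$$
and define a semigroup of qubit channels by
$$\tau^k_t(\rho)=e^{-b_kt}\rho+(1-e^{-b_kt})\operatorname{tr}(\rho)\,\pi_k.$$

Let $H_m=\bigotimes_{k>m}\mathbb C^2$, with reference vector $\Omega=\bigotimes_{k>m}|0\rangle$. Suppose that $\rho$ is in the reference state on all sites beyond $n$. Applying the channels $\tau_t^k$ at any finite set of sites $k>n$ changes it by at most $2^{1-n}\|\rho\|_1$. Such operators are dense as $n$ varies. So the finite products of the $\tau^k_t$ converge strongly, uniformly in $t$, to a trace-preserving QDS $\Theta^m$ on $H_m$. It satisfies
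$$\|\Theta^m_tP_\Omega-P_\Omega\|_1\le2^{1-m}.\tag{16}$$

Let $T$ be any trace-preserving QDS, $\rho$ a state on $H\otimes H_m$, and $k>m$. Factoring out $\tau_t^k$ gives
$$(T_t\otimes\Theta_t^m)\rho=e^{-b_kt}\sigma+(1-e^{-b_kt})\,\pi_k\otimes\sigma'$$
for some states $\sigma,\sigma'$. The operator norm of the right side is at most $1-(1-e^{-b_kt})p_k$. At time $t_k=1/b_k$ we have $p_k=kt_k$, so every unit vector $\psi$ satisfies
$$\|(T_{t_k}\otimes\Theta^m_{t_k})P_\psi-P_\psi\|_1\ge(1-e^{-1})\,k\,t_k.$$
Thus $T\otimes\Theta^m$ is singular. The same argument shows that $\Theta^m$ is singular.

**Density.** Choose unitaries $U_m:H\to H\otimes H_m$ with $U_mx=x\otimes\Omega$ on the span of the first $m$ vectors of a fixed orthonormal basis. Then
$$\|U_m\rho U_m^*-\rho\otimes P_\Omega\|_1\to0,$$
uniformly for $\rho$ in compact sets. Together with (16), this shows that the singular semigroups
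$$\rho\mapsto U_m^*\big[(T_t\otimes\Theta_t^m)(U_m\rho U_m^*)\big]U_m$$
converge strongly to $T$, locally uniformly in $t$. Standard semigroups are regular, so they form a meagre set. ∎

By the correspondence between units of a semigroup and of its minimal dilation [2, 5], Theorem 4 says that a generic trace-preserving QDS dilates to an $E_0$-semigroup of type III.

**Sharpness of Theorem 1.** On $H_0$, let $n_k$ be the projection onto $|1\rangle$ at site $k$. The operator $G=1+\sum_kk\,n_k$ has compact resolvent. For states $\rho$ and $t\downarrow0$,
$$\operatorname{tr}(G\,\Theta^0_t\rho)\le\operatorname{tr}(G\rho)+\sum_kk2^{-k}\min(1,k2^kt)=\operatorname{tr}(G\rho)+O(t|\log t|^3).$$
Since $\Theta^0$ is singular, the factor $e^{\omega t}$ in (2) cannot be weakened to $1+O(t|\log t|^3)$.

Nor can compactness of the resolvent be replaced by mere unboundedness of $G$. The singular semigroup $\mathrm{id}\otimes\Theta^0$ conserves $G'\otimes1$ for every Hamiltonian $G'$ on the first factor.
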